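\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,liminf}
\DeclareMathOperator*{\esslimsup}{ess\,limsup}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Supersolutions and superharmonic functions: a short proof]{A short proof of the relation between supersolutions and superharmonic functions for nonlocal operators with Orlicz growth}
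\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kim and Lee that relates supersolutions to superharmonic functions for nonlocal operators with Orlicz growth and measurable kernels. All the regularity that is needed comes from one Caccioppoli estimate and one De Giorgi iteration. The proof uses no H\"older estimate, no separate boundary theory and no integrability theory for superharmonic functions. It also dispenses with an extra monotonicity assumption on the growth function.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nonlinear potential theory works with two classes of functions. Supersolutions are defined by testing the equation, and superharmonic functions by comparison with continuous solutions. Energy estimates hold in the first class, while the Perron method is carried out in the second, so one must be able to pass between them. This was done for the $p$-Laplacian by Lindqvist~\cite{Lin86}, and for operators of fractional $p$-Laplacian type by Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP17}; see Bj\"orn--Bj\"orn--Kim~\cite{BBK24,BBK26} for recent applications. Kim--Lee~\cite{KL23} extended the result to nonlocal operators with Orlicz growth. The purpose of this paper is to give a simpler proof of their theorem.

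Let $G:[0,\infty)\to[0,\infty)$ be differentiable with $G(0)=0$. We assume that $g=G'$ is strictly increasing and that, for some $1<p\leq q$,
\begin{equation}\label{eq-pq}
pG(t)\leq tg(t)\leq qG(t) \quad\text{for all } t\geq 0.
\end{equation}
We extend $G$ to an even function and $g$ to an odd function on $\mathbb{R}$. Let $s\in(0,1)$ and $\Lambda\geq1$, and let $k$ be a symmetric measurable function on $\Rn\times\Rn$ with $\Lambda^{-1}\leq k\leq\Lambda$. We consider the operator
\begin{equation*}
\mathcal{L}u(x)=2\,\mathrm{p.v.}\int_{\Rn} g(D^su)\frac{k(x,y)}{|x-y|^{n+s}}\dd y,
\qquad D^su=\frac{u(x)-u(y)}{|x-y|^s},
\end{equation*}
and the associated form
\begin{equation*}
\E(u,\varphi)=\iint_{\Rn\times\Rn} g(D^su)\,D^s\varphi\dd\mu,
\qquad \mathrm{d}\mu=\frac{k(x,y)}{|x-y|^n}\dd y\dd x.
\end{equation*}
The next two definitions are those of \cite{KL23}. Here $\Omega\subset\Rn$ is open, and the function spaces are recalled in Section~\ref{sec-prelim}.

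\begin{definition}\label{def-supersolution}
We call $u$ a \emph{supersolution} in $\Omega$ if $u\in W^{s,G}_{\mathrm{loc}}(\Omega)$, $u_-\in L^g_s(\Rn)$, and $\E(u,\varphi)\geq0$ whenever $0\leq\varphi\in C_c^\infty(\Omega)$. We call $u$ a \emph{solution} if both $u$ and $-u$ are supersolutions.
\end{definition}

\begin{definition}\label{def-superharmonic}
We call a measurable function $u:\Rn\to[-\infty,\infty]$ \emph{superharmonic} in $\Omega$ if
\begin{enumerate}[(i)]
\item $u<\infty$ a.e.\ in $\Rn$, and $u>-\infty$ at every point of $\Omega$;
\item $u$ is lower semicontinuous in $\Omega$;
\item $u\geq v$ in $D$ whenever $D\Subset\Omega$ is open, $v\in C(\overline D)$ is a solution in $D$ with $v_+\in L^\infty(\Rn)$, and $u\geq v$ on $\partial D$ and a.e.\ in $\Rn\setminus D$;
\item $u_-\in L^g_s(\Rn)$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Kim--Lee~\cite[Theorem~6.1]{KL23}}]\label{thm-main}
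\leavevmode
\begin{enumerate}[(i)]
\item If a supersolution $u$ in $\Omega$ is lower semicontinuous in $\Omega$ and
\begin{equation}\label{eq-liminf}
u(x)=\essliminf_{y\to x}u(y)\quad\text{for every } x\in\Omega,
\end{equation}
then $u$ is superharmonic in $\Omega$.
\item If a superharmonic function $u$ in $\Omega$ is locally bounded from above in $\Omega$, or belongs to $W^{s,G}_{\mathrm{loc}}(\Omega)$, then $u$ is a supersolution in $\Omega$.
\end{enumerate}
\end{theorem}

The difficulty lies in (ii). For translation invariant operators, related results can be proved by infimal convolution, see Korvenp\"a\"a--Kuusi--Lindgren~\cite{KKL19} and de Borb\'on--Del Pezzo--Ochoa~\cite{BDO21}, but that method does not apply to measurable kernels. The only earlier proof of Theorem~\ref{thm-main} known to us is the one in \cite{KL23}. Following \cite{KKP16,KKP17}, it approximates $u$ by solutions of obstacle problems. It relies on Moser iterations in the interior and at the boundary, a logarithmic estimate with the John--Nirenberg lemma, the theory of monotone operators, two H\"older estimates for the obstacle problem, and an integrability theorem for superharmonic functions. Its existence and convergence steps also assume that $g(t)/t^{q-1}$ is non-increasing, which is not a consequence of \eqref{eq-pq}.

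We keep the approximation by obstacle problems, and show that it needs far less. There are three points.

First, Definition~\ref{def-superharmonic} asks for continuity, but not for a modulus of continuity. We prove that a subsolution is close to its essential upper limit at a point, outside a set of density zero (Lemma~\ref{lem-density}). This one statement gives the continuity of the obstacle solution at contact points, non-contact points and boundary points alike. No oscillation decay is iterated, and the tail disappears under blow-up.

Second, it suffices to solve the obstacle problem in a ball and among bounded functions. Existence then follows from the lemmas of Mazur and Fatou.

Third, the passage to the limit requires only upper semicontinuity of $\E$ (Lemma~\ref{lem-Fatou}). This needs no information on $u_+$ at infinity and no modulus of continuity of $g$. It replaces both the integrability theorem and the extra assumption on $g$.

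The individual tools have well-known ancestors. The Caccioppoli estimate with an interaction term between $z_+$ and $z_-$ goes back to Caffarelli--Chan--Vasseur~\cite{CCV11} and Cozzi~\cite{Coz17}. For Orlicz growth, such energy estimates and the local boundedness of subsolutions are found in Chaker--Kim--Weidner~\cite{CKW22,CKW23} and Byun--Kim--Ok~\cite{BKO23}. Weak Harnack inequalities without logarithmic estimates appear in Prasad~\cite{Pra23}; see also Xue--Yang--Zhang~\cite{XYZ25}. Our substitute for the Sobolev inequality uses an idea of Savin--Valdinoci~\cite{SV11}. Proving continuity by comparing essential upper and lower limits is classical for local obstacle problems, see Michael--Ziemer~\cite{MZ86} and Heinonen--Kilpel\"ainen--Martio~\cite[Chapter~3]{HKM06}. Our contribution is the reduction of Theorem~\ref{thm-main} to these few tools. We prove each of them in the form we need, and assume only standard real and functional analysis.

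Section~\ref{sec-prelim} collects preliminaries, Section~\ref{sec-local} contains the local estimates, and Section~\ref{sec-obstacle} treats the obstacle problem. Theorem~\ref{thm-main} is proved in Section~\ref{sec-relation}. The appendix is not used in that proof. It shows that the same lemmas also give the interior weak Harnack inequality of \cite{KL23} in its full range of exponents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All functions are measurable and finite a.e. We write $a\land b=\min\{a,b\}$ and $a\lor b=\max\{a,b\}$. For a ball $B$, we denote by $\lambda B$ the concentric ball with $\lambda$ times the radius, and we put $B_r=B_r(0)$.

\subsection{Growth function}

Since $G$ is convex and differentiable, $g$ is continuous. Integrating \eqref{eq-pq} gives, for $\lambda,t>0$,
\begin{equation}\label{eq-growth}
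\begin{gathered}
(\lambda^p\land\lambda^q)G(t)\leq G(\lambda t)\leq(\lambda^p\lor\lambda^q)G(t),\\
\tfrac pq(\lambda^{p-1}\land\lambda^{q-1})g(t)\leq g(\lambda t)\leq\tfrac qp(\lambda^{p-1}\lor\lambda^{q-1})g(t).
\end{gathered}
\end{equation}
In particular, $G(a+b)\leq C(G(a)+G(b))$ and $g(a+b)\leq C(g(a)+g(b))$ for $a,b\geq0$. We use these facts without further mention. Distinguishing the cases $b\leq\lambda a$ and $b>\lambda a$, we also get Young's inequality
\begin{equation}\label{eq-Young}
g(a)b\leq q\lambda\, G(a)+q(\lambda^{1-p}\lor\lambda^{1-q})\,G(b) \quad\text{for } a,b\geq0,\ \lambda>0.
\end{equation}
Either one of the two coefficients can be made arbitrarily small by the choice of $\lambda$.

\subsection{Function spaces}

For an open set $U$, the space $W^{s,G}(U)$ consists of the functions $u$ with
\begin{equation*}
\int_U G(u)\dd x+\int_U\int_U G(D^su)\frac{\mathrm{d}y\dd x}{|x-y|^n}<\infty.
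\end{equation*}
A sequence is \emph{bounded} in $W^{s,G}(U)$ if this quantity is bounded along it. We write $u\in W^{s,G}_{\mathrm{loc}}(\Omega)$ if $u\in W^{s,G}(U)$ for all open $U\Subset\Omega$. By $W^{s,G}_c(\Omega)$ we denote the functions in $W^{s,G}(\Rn)$ that vanish a.e.\ outside a compact subset of $\Omega$. We set
\begin{equation*}
T(u)=\int_{\Rn}g\left(\frac{u_+(y)}{(1+|y|)^s}\right)\frac{\mathrm{d}y}{(1+|y|)^{n+s}},
\qquad L^g_s(\Rn)=\{u: T(|u|)<\infty\}.
\end{equation*}
The tail space $L^g_s(\Rn)$ is linear, contains $L^\infty(\Rn)$, and is invariant under translations and dilations.

If $|\eta(x)-\eta(y)|\leq N(1\land|x-y|)$ with $N\geq1$, then \eqref{eq-growth} gives
\begin{equation}\label{eq-cutoff}
\int_{\Rn}G(tD^s\eta)\frac{\mathrm{d}y}{|x-y|^n}\leq N^qG(t)\int_{\Rn}\frac{(1\land|\xi|)^p}{|\xi|^{n+sp}}\dd\xi= CN^qG(t).
\end{equation}
Hence Lipschitz functions belong to $W^{s,G}(U)$ when $U$ is bounded. Moreover, $\eta u\in W^{s,G}_c(\Omega)$ if $u\in W^{s,G}_{\mathrm{loc}}(\Omega)$ and $\eta$ is Lipschitz with compact support in $\Omega$, because $D^s(\eta u)=\eta(y)D^su+u(x)D^s\eta$. It follows that membership in $W^{s,G}_{\mathrm{loc}}(\Omega)$ is a local property. It also follows that a function in $W^{s,G}_{\mathrm{loc}}(\Omega)$ which vanishes a.e.\ outside a compact subset of $\Omega$ lies in $W^{s,G}_c(\Omega)$.

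\subsection{Upper semicontinuity of the form}

\begin{lemma}\label{lem-Fatou}
Let $U$ be bounded and open, $K\subset U$ compact, and $0\leq h\in L^g_s(\Rn)$. Consider pairs $u,\varphi\in W^{s,G}(U)$ such that $u\geq-h$ and $\varphi\geq0$ in $\Rn$, and $\varphi=0$ outside $K$.
\begin{enumerate}[(i)]
\item For such a pair, the positive part of $g(D^su)D^s\varphi$ is $\mu$-integrable, so that $\E(u,\varphi)\in[-\infty,\infty)$ is well defined.
\item Let $(u_j,\varphi_j)$ be such pairs, bounded in $W^{s,G}(U)$ and converging a.e.\ in $\Rn$ to $(u,\varphi)$. If one of the sequences $\{u_j\}$, $\{\varphi_j\}$ is constant, then $u,\varphi\in W^{s,G}(U)$ and
\begin{equation*}
\limsup_{j\to\infty}\E(u_j,\varphi_j)\leq\E(u,\varphi).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F=g(D^su)D^s\varphi$ is symmetric in $(x,y)$. Outside $U\times U$, it vanishes unless one of the two points lies in $K$. For $x\in K$ and $y\notin U$ we have $|x-y|\geq c(1+|y|)$, and therefore
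\begin{equation*}
F\leq C g(1+|u(x)|)\,\varphi(x)\,\omega(y),\quad\text{where}\quad
\omega(y)=\frac{1+g\bigl(h(y)/(1+|y|)^s\bigr)}{(1+|y|)^{s}}.
\end{equation*}
For a function $f$, define a symmetric function $H[f]$ as $G(D^sf)$ on $U\times U$, as $G(1+|f(x)|)\omega(y)$ on $K\times(\Rn\setminus U)$, and as zero off these sets and their mirror images. Since $h\in L^g_s(\Rn)$, the integral $\iint H[f]\dd\mu$ is bounded on bounded subsets of $W^{s,G}(U)$. By \eqref{eq-Young}, for each $\varepsilon>0$,
\begin{equation*}
F\leq\varepsilon H[u]+C_\varepsilon H[\varphi]\quad\text{and}\quad F\leq \varepsilon H[\varphi]+C_\varepsilon H[u].
\end{equation*}
This proves (i).

In (ii), Fatou's lemma gives $u,\varphi\in W^{s,G}(U)$. The integrands $F_j$ converge a.e.\ to $F$. By the last display, $F_j\leq\varepsilon H_j+H$, where the $H_j\geq0$ have integrals bounded independently of $j$ and $\varepsilon$, and $H$ is integrable and independent of $j$. Thus $F_j\leq F_j\land H+\varepsilon H_j$, and Fatou's lemma yields
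\begin{equation*}
\limsup_{j\to\infty}\iint F_j\dd\mu\leq\iint F\land H\dd\mu+C\varepsilon\leq\E(u,\varphi)+C\varepsilon.\qedhere
\end{equation*}
\end{proof}

If $u\in W^{s,G}_{\mathrm{loc}}(\Omega)\cap L^g_s(\Rn)$, we may apply (i) to $\pm u$ and $\varphi_\pm$. The integrand of $\E(u,\varphi)$ is then integrable for every $\varphi\in W^{s,G}_c(\Omega)$.

\begin{corollary}\label{cor-test}
If $u$ is a supersolution in $\Omega$, then $\E(u,\varphi)\geq0$ for all $0\leq\varphi\in W^{s,G}_c(\Omega)$.
\end{corollary}

\begin{proof}
Small mollifications of $\varphi$ are nonnegative, are supported in a fixed compact subset of $\Omega$, and converge to $\varphi$ a.e. They are bounded in $W^{s,G}(\Rn)$ by Jensen's inequality. Now apply Lemma~\ref{lem-Fatou}~(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local estimates}\label{sec-local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

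To treat supersolutions and obstacle problems together, we work with functions that are subsolutions where they are positive.

\begin{definition}
For a ball $B$, we write $z\in\Sub(B)$ if $z\in W^{s,G}(B)$, $z_+\in L^g_s(\Rn)$, and $\E(z,\varphi)\leq0$ for all $\varphi\in W^{s,G}_c(B)$ with $0\leq\varphi\leq z_+$.
\end{definition}

If $z\in\Sub(B)$, then $z-\ell\in\Sub(B')$ for every $\ell\geq0$ and every ball $B'\subset B$. If $u$ is a supersolution in $\Omega$ and $B\Subset\Omega$, then $\ell-u\in\Sub(B)$ for every $\ell\in\mathbb{R}$, by Corollary~\ref{cor-test}. Finally, if $z\in\Sub(B_R(x_0))$, then $R^{-s}z(x_0+R\,\cdot)\in\Sub(B_1)$ with respect to the same $G$ and a kernel with the same $\Lambda$. We may therefore work at unit scale.

In this section $\frac12\leq r<\rho\leq1$. Constants depend only on $n,p,q,s,\Lambda$, unless we say otherwise.

\subsection{Caccioppoli estimate}

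\begin{lemma}\label{lem-Caccio}
If $z\in\Sub(B_\rho)$, then
\begin{equation*}
\int_{B_r}\int_{B_\rho}G(D^sz_+)\frac{\mathrm{d}y\dd x}{|x-y|^n}
+\int_{B_r}z_+\dd x\int_{B_\rho}g(z_-)\dd y
\leq\frac{C}{(\rho-r)^{n+q}}\int_{B_\rho}\bigl(G(z_+)+T(z)z_+\bigr)\dd x.
\end{equation*}
\end{lemma}

\begin{proof}
Let $0\leq\eta\leq1$ be a cut-off function with Lipschitz constant $2/(\rho-r)$, equal to $1$ in $B_r$ and to $0$ outside $B_{(r+\rho)/2}$. Put $v=z_+$, $\varphi=\eta^qv$ and $F=g(D^sz)D^s\varphi$. Then $F$ is symmetric and $\iint F\dd\mu\leq0$.

Let $x,y\in B_\rho$ and $e=\eta(x)\lor\eta(y)$. We have $F\geq g(D^sv)D^s\varphi$. Indeed, equality holds unless $z(x)$ and $z(y)$ have opposite signs, and if $z(x)>0>z(y)$, then $D^s\varphi\geq0$ and $D^sz\geq D^sv$. Suppose, by symmetry, that $e=\eta(x)$, and that $e>0$. Then $D^s\varphi=e^qD^sv+v(y)D^s(\eta^q)$ and $|D^s(\eta^q)|\leq qe^{q-1}|D^s\eta|$. Using \eqref{eq-Young} and $e^qG(t/e)\leq G(t)$, we find
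\begin{equation*}
F\geq e^q\left(G(D^sv)-q\,|g(D^sv)|\,\frac{v(y)|D^s\eta|}{e}\right)\geq\frac{e^q}2G(D^sv)-E,
\end{equation*}
where $E=CG(v(x)D^s\eta)+CG(v(y)D^s\eta)$. The final inequality is trivial if $e=0$. In addition, if $x\in B_r$ and $z(x)>0>z(y)$, then
\begin{equation*}
F=g\left(\frac{v(x)+z_-(y)}{|x-y|^s}\right)\frac{v(x)}{|x-y|^s}\geq c\,v(x)g(z_-(y)),
\end{equation*}
because $|x-y|\leq2$. Thus $F+E\geq0$ on $B_\rho\times B_\rho$, and the left-hand side in the lemma is at most
\begin{equation*}
C\iint_{B_\rho\times B_\rho}(F+E)\dd\mu\leq C\iint_{B_\rho\times B_\rho}E\dd\mu+C\iint_{B_\rho\times(\Rn\setminus B_\rho)}F_-\dd\mu.
\end{equation*}
By \eqref{eq-cutoff}, the first term on the right is at most $C(\rho-r)^{-q}\int_{B_\rho}G(v)\dd x$. In the second term, only $x\in B_{(r+\rho)/2}$ with $z(x)>0$ contribute. For these points,
\begin{equation*}
F_-\leq g\left(\frac{v(y)}{|x-y|^s}\right)\frac{v(x)}{|x-y|^s}\quad\text{and}\quad |x-y|\geq c(\rho-r)(1+|y|).
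\end{equation*}
So the second term is at most $C(\rho-r)^{-n-sq}\,T(z)\int_{B_\rho}v\dd x$.
\end{proof}

\subsection{Local boundedness}

The following pointwise inequality takes the place of the Sobolev inequality.

\begin{lemma}\label{lem-small}
Let $v\geq0$ in $B_\rho$, where $\frac12\leq\rho\leq1$, and let $A=B_\rho\cap\{v>0\}$. For a.e.\ $x\in B_\rho$,
\begin{equation*}
G(v(x))\leq C|A|^{sp/n}\left(G(v(x))+\int_{B_\rho\setminus A}G(D^sv)\frac{\mathrm{d}y}{|x-y|^n}\right).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $|A|>0$. Define $\sigma$ by $|B_{\sigma/2}|=2|A|$. If $\sigma>1$, then $|A|\geq c$ and there is nothing to prove. Otherwise $B_\sigma(x)\cap B_\rho$ contains a ball of radius $\sigma/2$, and $v$ vanishes on at least half of that ball. The integral is then at least $cG(v(x)/\sigma^s)\geq c\sigma^{-sp}G(v(x))$.
\end{proof}

\begin{lemma}\label{lem-bdd}
For each $\kappa\geq1$ there is $\nu>0$, depending also on $\kappa$ and $\rho-r$, with the following property. If $z\in\Sub(B_\rho)$ and $d>0$ satisfy
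\begin{equation*}
T(z)\leq\kappa g(d)\quad\text{and}\quad\int_{B_\rho}G(z_+)\dd x\leq\nu G(d),
\end{equation*}
then $z\leq d$ a.e.\ in $B_r$.
\end{lemma}

\begin{proof}
For $j\geq0$, let $r_j=r+2^{-j}(\rho-r)$, $\ell_j=(1-2^{-j})d$, $v_j=(z-\ell_j)_+$, and
\begin{equation*}
Y_j=\frac1{G(d)}\int_{B_{r_j}}G(v_j)\dd x,\qquad A_j=B_{r_j}\cap\{v_{j+1}>0\}.
\end{equation*}
On $A_j$ we have $d\leq2^{j+1}v_j$. Hence $|A_j|\leq C2^{jq}Y_j$, and $T(z)v_{j+1}\leq C\kappa2^{jq}G(v_j)$ in $B_{r_j}$. We apply Lemma~\ref{lem-small} to $v_{j+1}$ in $B_{r_j}$ and integrate over $B_{r_{j+1}}$. Then we use Lemma~\ref{lem-Caccio} for $z-\ell_{j+1}$ with radii $r_{j+1}<r_j$. With $\theta=sp/n$, this gives
\begin{equation*}
Y_{j+1}\leq \frac{C\kappa\,2^{j(n+2q)}}{(\rho-r)^{n+q}}|A_j|^{\theta}\,Y_j\leq C_0b^jY_j^{1+\theta},
\end{equation*}
where $b=2^{n+2q+q\theta}$ and $C_0$ depends also on $\kappa$ and $\rho-r$. If $Y_0\leq\nu:=C_0^{-1/\theta}b^{-1/\theta^2}$, then $Y_j\leq b^{-j/\theta}Y_0$ by induction. Therefore $(z-d)_+=0$ a.e.\ in $B_r$.
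\end{proof}

\subsection{Approximate limits}

We now use the second term of the Caccioppoli estimate. Combined with Lemma~\ref{lem-bdd}, it immediately gives an inequality of weak Harnack type.

\begin{lemma}\label{lem-WHI}
Let $z\in\Sub(B_\rho)$, $d>0$ and $\kappa\geq1$. If
\begin{equation*}
d<\esssup_{B_r}z\leq\esssup_{B_\rho}z\leq3d\quad\text{and}\quad T(z)\leq\kappa g(d),
\end{equation*}
then $\int_{B_\rho}g(z_-)\dd x\leq Cg(d)$, where $C$ depends also on $\kappa$ and $\rho-r$.
\end{lemma}

\begin{proof}
Let $r'=(r+\rho)/2$. The conclusion of Lemma~\ref{lem-bdd} fails for the radii $r<r'$, so
\begin{equation*}
\nu G(d)<\int_{B_{r'}}G(z_+)\dd x\leq g(3d)\int_{B_{r'}}z_+\dd x.
\end{equation*}
Thus $\int_{B_{r'}}z_+\dd x\geq cd$. Insert this into Lemma~\ref{lem-Caccio} with the radii $r'<\rho$, whose right-hand side is at most $Cdg(d)$.
\end{proof}

\begin{lemma}\label{lem-density}
Let $z\in\Sub(B)$ and $x_0\in B$, and suppose that $M=\esslimsup_{x\to x_0}z(x)\in(0,\infty)$. Then, for every $\lambda>0$, the set $\{z<M-\lambda\}$ has Lebesgue density zero at $x_0$.
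\end{lemma}

\begin{proof}
We may assume $x_0=0$. Let $0<\varepsilon<(M\land\lambda)/4$ and $\tilde z=z-M+2\varepsilon\in\Sub(B)$. Choose $B_{R_0}\subset B$ so that $\tilde z\leq3\varepsilon$ a.e.\ in $B_{R_0}$. For $R<R_0$, put
\begin{equation*}
z_R(x)=R^{-s}\tilde z(Rx)\quad\text{and}\quad d=\varepsilon R^{-s}.
\end{equation*}
Then $z_R\in\Sub(B_1)$, $z_R\leq3d$ a.e.\ in $B_1$, and $\esssup_{B_{1/2}}z_R\geq2d$. Splitting the tail at $|x|=R_0/R$, we get
\begin{equation*}
T(z_R)\leq Cg(3d)+R^s\int_{\Rn\setminus B_{R_0}}g\left(\frac{\tilde z_+(y)}{|y|^s}\right)\frac{\mathrm{d}y}{|y|^{n+s}}.
\end{equation*}
As $R\to0$, the last term tends to zero while $g(d)\to\infty$. Hence $T(z_R)\leq\kappa g(d)$ for all small $R$, with $\kappa$ independent of $\varepsilon$ and $R$. Lemma~\ref{lem-WHI} gives $\int_{B_1}g((z_R)_-)\dd x\leq Cg(d)$. Since $(z_R)_-(x)\geq\lambda d/(2\varepsilon)$ whenever $z(Rx)<M-\lambda$, we conclude that
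\begin{equation*}
\frac{|B_R\cap\{z<M-\lambda\}|}{|B_R|}\leq\frac{Cg(d)}{g(\lambda d/(2\varepsilon))}\leq C\left(\frac\varepsilon\lambda\right)^{p-1}.
\end{equation*}
Let $R\to0$ and then $\varepsilon\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The obstacle problem}\label{sec-obstacle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need the obstacle problem only in a ball, with one function serving as both the obstacle and the exterior datum.

\begin{theorem}\label{thm-obstacle}
Let $B$ be a ball and $L\in\mathbb{R}$. Let $\vartheta\in L^g_s(\Rn)$ be Lipschitz in $2B$ and satisfy $\vartheta\leq L$ in $\Rn$. Then there is a function $w$, continuous in $2B$, such that
\begin{enumerate}[(i)]
\item $\vartheta\leq w\leq L$ in $\Rn$, and $w=\vartheta$ in $\Rn\setminus B$;
\item $w$ is a supersolution in $B$, and a solution in the open set $\{w>\vartheta\}\subset B$.
\end{enumerate}
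\end{theorem}

\begin{proof}
\emph{Step 1: Existence.} Let $\K$ be the convex set of functions $w\in W^{s,G}(2B)\cap L^\infty(2B)$ with $w\geq\vartheta$ in $B$ and $w=\vartheta$ outside $B$. It contains $\vartheta$. Define
\begin{equation*}
J(w)=\iint_{\Rn\times\Rn}\bigl(G(D^sw)-G(D^s\vartheta)\bigr)\dd\mu.
\end{equation*}
By convexity, the integrand lies between $g(D^s\vartheta)D^s(w-\vartheta)$ and $g(D^sw)D^s(w-\vartheta)$. Both are integrable by Lemma~\ref{lem-Fatou}~(i), so $J$ is finite and convex on $\K$.

Since $w\land L\in\K$ and $J(w\land L)\leq J(w)$, there is a minimizing sequence with $\vartheta\leq w_j\leq L$. It is bounded in $L^2(B)$. By Mazur's lemma and the convexity of $J$, we may assume, after passing to convex combinations, that it converges a.e.\ to a function $w$. The integrands of $J(w_j)$ have a common integrable minorant. Indeed, they are at least $-G(D^s\vartheta)$ on $2B\times2B$ and at least $-C|g(D^s\vartheta)|\,|x-y|^{-s}$ on $B\times(\Rn\setminus2B)$, and they vanish off these sets and their mirror images. Fatou's lemma now shows that $w\in\K$ and that $w$ minimizes $J$.

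For $v\in\K$, the quotients $(G(D^sw+tD^s(v-w))-G(D^sw))/t$ decrease to $g(D^sw)D^s(v-w)$ as $t\searrow0$. They are integrable for $t\leq1$, with nonnegative integrals. Hence
\begin{equation}\label{eq-VI}
\E(w,v-w)\geq0\quad\text{for all } v\in\K.
\end{equation}
Taking $v=w+\varphi$ with $0\leq\varphi\in C_c^\infty(B)$, we see that $w$ is a supersolution in $B$.

\emph{Step 2: Continuity.} Fix $x_0\in2B$, and let $m$ and $M$ be the essential lower and upper limits of $w$ at $x_0$. Then $\vartheta(x_0)\leq m\leq M\leq L$. We claim that $m=M$, and that $M=\vartheta(x_0)$ if $x_0\notin B$. This is clear if $M=\vartheta(x_0)$, so suppose that $M>\vartheta(x_0)$.

Choose $\ell\in(\vartheta(x_0),M)$ and a ball $B'\Subset2B$, centered at $x_0$, in which $\vartheta\leq\ell$. If $\varphi\in W^{s,G}_c(B')$ and $0\leq\varphi\leq(w-\ell)_+$, then $\varphi\leq w-\vartheta$, and so $w-\varphi\in\K$. By \eqref{eq-VI}, this means that $w-\ell\in\Sub(B')$. Lemma~\ref{lem-density} shows that
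\begin{equation*}
\{w<M-\lambda\}\ \text{has density zero at $x_0$ for every $\lambda>0$}.
\end{equation*}
For $\lambda<M-\ell$ this set contains $B'\setminus B$. If $x_0\notin B$, then $B'\setminus B$ contains half of $B'$, which is impossible. Hence $x_0\in B$. Since $w$ is a supersolution in $B$, Lemma~\ref{lem-density} also applies to $m+1-w$ in a small ball around $x_0$, and
\begin{equation*}
\{w>m+\lambda\}\ \text{has density zero at $x_0$ for every $\lambda>0$}.
\end{equation*}
If $m<M$, the two sets cover $\Rn$ for $\lambda=(M-m)/3$, a contradiction. This proves the claim.

Thus $w$ has an essential limit at each point of $2B$. This limit is a continuous function of the point, and it agrees with $w$ at the Lebesgue points. After a modification on a null subset of $B$, the function $w$ is continuous in $2B$ and satisfies (i).

Finally, if $\varphi\in C_c^\infty(\{w>\vartheta\})$, then $w\pm t\varphi\in\K$ for small $t>0$. So \eqref{eq-VI} gives $\E(w,\varphi)=0$.
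\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation between supersolutions and superharmonic functions}\label{sec-relation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first part of the theorem follows from the usual comparison argument, as in \cite{KKP17,KL23}.

\begin{proof}[Proof of Theorem~\ref{thm-main} (i)]
For each ball $B\Subset\Omega$ we have $-u\in\Sub(B)$. After rescaling, Lemma~\ref{lem-bdd} with $d$ large shows that $u$ is essentially bounded from below in $\frac12B$. By \eqref{eq-liminf}, $u>-\infty$ everywhere in $\Omega$. It remains to verify Definition~\ref{def-superharmonic}~(iii).

Let $D$ and $v$ be as in that condition, and let $\varepsilon>0$. The set $\{x\in\overline D:u(x)\leq v(x)-\varepsilon\}$ is compact and does not meet $\partial D$. Hence $\varphi=(v-\varepsilon-u)_+\in W^{s,G}_c(D)$. By Lemma~\ref{lem-Fatou}~(i) and Corollary~\ref{cor-test}, we have $0\leq\E(u,\varphi)<\infty$ and $\E(v,\varphi)=0$, so
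\begin{equation*}
\iint_{\Rn\times\Rn}\bigl(g(D^sv)-g(D^su)\bigr)D^s\varphi\dd\mu\leq0.
\end{equation*}
Wherever $D^s\varphi\neq0$, the difference $D^sv-D^su$ is nonzero and has the same sign as $D^s\varphi$. Since $g$ is strictly increasing, $D^s\varphi=0$ a.e., and thus $\varphi=0$ a.e. Letting $\varepsilon\to0$ gives $u\geq v$ a.e.\ in $D$. By \eqref{eq-liminf} and the continuity of $v$, this holds everywhere in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} (ii)]
\emph{Step 1.} Suppose first that $u\leq L$ in $\Rn$ for some constant $L$, so that $u\in L^g_s(\Rn)$. Let $B$ be a ball with $2B\Subset\Omega$. Being lower semicontinuous, $u$ is bounded from below in $2B$. For $j\geq1$, define
\begin{equation*}
\vartheta_j(x)=
\begin{cases}
\inf_{y\in2B}\,(u(y)+j|x-y|)&\text{if } x\in2B,\\
u(x)&\text{if } x\notin2B.
\end{cases}
\end{equation*}
These functions are Lipschitz in $2B$, belong to $L^g_s(\Rn)$, and increase pointwise to $u$. Let $w_j$ be the function given by Theorem~\ref{thm-obstacle} for $\vartheta_j$, and let $D_j=\{w_j>\vartheta_j\}\subset B$.

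The function $w_j\in C(\overline{D_j})$ is a solution in $D_j$ and is bounded from above. At every point outside $D_j$ we have $w_j=\vartheta_j\leq u$. Definition~\ref{def-superharmonic}~(iii) gives $w_j\leq u$ in $D_j$ as well. Therefore
\begin{equation*}
\vartheta_1\leq\vartheta_j\leq w_j\leq u\leq L\quad\text{in }\Rn,
\end{equation*}
and in particular $w_j\to u$ pointwise.

We have $L-w_j\in\Sub(\frac34B)$ and $0\leq L-w_j\leq L-\vartheta_1\in L^\infty(B)\cap L^g_s(\Rn)$. After rescaling, Lemma~\ref{lem-Caccio} shows that $\{w_j\}$ is bounded in $W^{s,G}(\frac12B)$. By Lemma~\ref{lem-Fatou}~(ii), $u\in W^{s,G}(\frac12B)$ and
\begin{equation*}
\E(u,\varphi)\geq\limsup_{j\to\infty}\E(w_j,\varphi)\geq0\quad\text{for all } 0\leq\varphi\in C_c^\infty(\tfrac12B).
\end{equation*}
The balls $\frac12B$ cover $\Omega$, so a partition of unity shows that $u$ is a supersolution in $\Omega$.

\emph{Step 2.} In the general case, let $u_j=u\land j$. Constants are superharmonic by part (i), and the minimum of two superharmonic functions is superharmonic by definition. Thus $u_j$ is a supersolution in $\Omega$ by Step~1.

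If $u$ is locally bounded from above, then on each open $U\Subset\Omega$ it coincides with some $u_j$. So $u\in W^{s,G}_{\mathrm{loc}}(\Omega)$ under either hypothesis. Since $|u_j|\leq|u|$ and $|D^su_j|\leq|D^su|$, the sequence $\{u_j\}$ is bounded in $W^{s,G}(U)$ for each such $U$. Moreover, $u_j\geq-u_-$ and $u_j\to u$. Lemma~\ref{lem-Fatou}~(ii) gives $\E(u,\varphi)\geq0$ for all $0\leq\varphi\in C_c^\infty(\Omega)$.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weak Harnack inequality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One more test function turns Lemma~\ref{lem-WHI} into the sharp interior weak Harnack inequality, without the John--Nirenberg lemma or a covering argument. Testing with negative powers is Moser's device, used for nonlocal equations by Di Castro--Kuusi--Palatucci~\cite{DCKP14}. A related improvement of the exponent through energy estimates appears in Liu--Tian~\cite{LT26}, for a different class of kernels.

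\begin{theorem}[{Kim--Lee~\cite[Theorem~3.2]{KL23}}]
Let $\tau_1,\tau_2\in(0,1)$, and let $\delta>0$ satisfy $(n-sp)\delta<n$. If $u$ is a supersolution in $B_R$ and $u\geq0$ in $B_R$, then
\begin{equation*}
\fint_{B_{\tau_1R}}g^\delta\left(\frac u{R^s}\right)\mathrm{d}x\leq Cg^\delta\left(\essinf_{B_{\tau_2R}}\frac u{R^s}\right)+C\left(R^s\int_{\Rn\setminus B_R}g\left(\frac{u_-(x)}{|x|^s}\right)\frac{\mathrm{d}x}{|x|^{n+s}}\right)^\delta,
\end{equation*}
where $C=C(n,p,q,s,\Lambda,\tau_1,\tau_2,\delta)$.
\end{theorem}

\begin{proof}
By scaling, let $R=1$. Then $T(-u)$ is at most the last integral. Put $r=\tau_1\lor\tau_2\lor\frac12$ and $\rho=(1+r)/2$. Take any $d>\essinf_{B_r}u$ with $g(d)\geq T(-u)$, and set $\bar u=u+d$. It suffices to prove that $\int_{B_r}g^\delta(\bar u)\dd x\leq Cg^\delta(d)$. Lemma~\ref{lem-WHI}, applied to $2d-u$, gives
\begin{equation}\label{eq-exp-one}
\int_{B_\rho}g(\bar u)\dd x\leq Cg(d).
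\end{equation}

Let $0<\alpha<1\land(p-1)$, and let $\eta$ and $e$ be as in the proof of Lemma~\ref{lem-Caccio}. We test with $\varphi=\eta^q\bar u^{-\alpha}$, so that $F=-g(D^su)D^s\varphi$ satisfies $\iint F\dd\mu\leq0$. Let $x,y\in B_\rho$ with $u(x)>u(y)$, and put $\xi=(u(x)-u(y))/\bar u(x)\in(0,1)$. By convexity, $\bar u(y)^{-\alpha}\geq(1+\alpha\xi)\bar u(x)^{-\alpha}$, and hence
\begin{equation*}
\varphi(y)-\varphi(x)\geq\bar u(x)^{-\alpha}\bigl(\alpha\xi e^q-2|\eta^q(x)-\eta^q(y)|\bigr).
\end{equation*}
As in Lemma~\ref{lem-Caccio}, Young's inequality yields
\begin{equation*}
F\geq\bar u(x)^{-1-\alpha}\left(\frac\alpha2e^qG(D^su)-CG(\bar u(x)D^s\eta)\right).
\end{equation*}
For $x\in\operatorname{supp}\eta$ and $y\notin B_\rho$ we have $F\geq-d^{-\alpha}g\bigl((u(x)+u_-(y))/|x-y|^s\bigr)|x-y|^{-s}$. Integrating, and using \eqref{eq-cutoff}, \eqref{eq-exp-one} and $T(-u)\leq g(d)$, we obtain
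\begin{equation}\label{eq-weighted}
\int_{B_r}\frac{G(\bar u)+I}{\bar u^{1+\alpha}}\dd x\leq C\frac{g(d)}{d^\alpha},
\quad\text{where}\quad I(x)=\int_{B_r\cap\{u<u(x)\}}G(D^su)\frac{\mathrm{d}y}{|x-y|^n}.
\end{equation}

For $\ell\geq d$, let $a(\ell)=|B_r\cap\{\bar u>\ell\}|$ and $t(\ell)=g(\ell)/g(d)$. Lemma~\ref{lem-small}, applied to $(\bar u-\ell)_+$ in $B_r$, shows that $G(\bar u)\leq Ca(\ell)^{sp/n}(G(\bar u)+I)$ on $B_r\cap\{\bar u>2\ell\}$. We divide by $\bar u^{1+\alpha}$, integrate over this set, and use \eqref{eq-weighted}. Since $G(\ell)/\ell^{1+\alpha}$ is non-decreasing and $(\ell/d)^{p-1}\leq Ct(\ell)$, we arrive at
\begin{equation*}
a(2\ell)\leq Ca(\ell)^{sp/n}\,t(\ell)^{-\gamma},\qquad\gamma=1-\frac{\alpha}{p-1}.
\end{equation*}
Because $t(2\ell)\leq Ct(\ell)$ and $a\leq|B_1|$, a bound $a\leq Ct^{-\beta}$ on $[d,\infty)$ therefore implies the same bound with $\beta$ replaced by $\gamma+\beta sp/n$. Starting from $\beta=0$, these exponents increase to $\gamma n/(n-sp)$ if $sp<n$, and to infinity otherwise. If $\alpha$ is small, we reach some $\beta>\delta$ in finitely many steps. The layer cake formula then gives
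\begin{equation*}
\int_{B_r}g^\delta(\bar u)\dd x\leq Cg^\delta(d)\left(1+\int_1^\infty t^{\delta-1-\beta}\dd t\right)\leq Cg^\delta(d).\qedhere
\end{equation*}
\end{proof}

\end{document}
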